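\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\e}{\varepsilon}
\title{Isospectral anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract}

Let $D=-i\,d/dx$ and let $V$ be a confining real polynomial. We prove that for every even $n\geq4$ the spectrum of $D^n+V(x)$ on the line determines $V$ up to translation and reflection.

More generally, we consider symmetric operators $D^n+x^m+\dots$ with arbitrary polynomial terms of lower weight, where $m,n\geq4$ are even. For all but four pairs $\{m,n\}$, the asymptotic expansion of the eigenvalues determines such an operator up to elementary symmetries and a Darboux transformation. It determines an operator $W(D)+V(x)$ up to elementary symmetries alone.

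\section{Introduction}

Let $m,n$ be positive even integers. An \emph{oscillator of type $(m,n)$} is a symmetric operator $c_1D^n+c_2x^m+\dots$, where $c_1,c_2>0$ and the dots stand for a combination of monomials $x^aD^b$ with $a/m+b/n<1$. It has discrete spectrum $\lambda_1\leq\lambda_2\leq\dots$ in $L^2(\mathbb R)$. Two oscillators are \emph{asymptotically isospectral} if $\lambda_k-\lambda'_{k+k_0}=O(k^{-\infty})$ for some integer $k_0$.

Our aim is to recover an oscillator from its spectrum. We will show that asymptotically isospectral oscillators have the same type, up to the order of $m$ and $n$. Suppose that $m,n\geq4$ and that $\{m,n\}$ is not one of
\begin{equation}\label{exc}
\{4,4\},\quad\{6,6\},\quad\{8,4\},\quad\{8,8\}.
\end{equation}
Then, after elementary transformations, the two oscillators are intertwined by a differential operator with polynomial coefficients (Theorem \ref{main}). For operators $W(D)+V(x)$ the elementary transformations suffice (Theorem \ref{sep}). For $D^n+V(x)$ with $n\geq4$ we prove that the spectrum determines $V$ up to $x\mapsto\pm x+a$, with no excluded degrees (Theorem \ref{poly}). In order two the last statement is false, because $D^2+f^2\pm f'$ are isospectral for every real polynomial $f$ of positive even degree.

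Helffer and Robert \cite{HR} obtained the complete asymptotic expansion of the eigenvalues of $D^n+V(x)$. The closest inverse result known to us is due to Shin \cite{Sh} and concerns $n=2$. On the real line it recovers the coefficients of even powers of $x$ in the upper half of $V$, provided that the preceding coefficients of odd powers are given. Semiclassical inverse theorems such as \cite{CG} use the spectra for all small values of $\hbar$. The inverse theory of general operators of higher order uses much more than one spectrum; see \cite{Bo}. We know of no earlier uniqueness theorem from one spectrum for oscillators of higher order.

The eigenvalues give the WKB period of one cycle on the curve $p^n+x^m=1$. We extract the remaining periods from the Stokes phenomenon of this series. The jump formula that we use has the form found for second order equations by Voros \cite{V} and by Delabaere, Dillinger and Pham \cite{DDP}. Its analogue in higher order is predicted by the theory of spectral networks \cite{GMN}. We need only the leading jumps, and we prove them directly, without assuming Borel summability.

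We do not classify operators of order two. For the types (\ref{exc}) with general lower order terms the problem is also left open.

\section{Oscillators. Formal periods.}

We write an oscillator as the Weyl quantization $\Op(\sigma)$ of a real polynomial $\sigma(x,p)$. The monomial $x^ap^b$ has \emph{weight} $an+bm$ and \emph{defect} $mn-an-bm$. We call $H=\Op(\sigma)$ \emph{normalized} if
$$\sigma=p^n+x^m+\sum c_{ab}x^ap^b,\qquad a\leq m-2,\quad b\leq n-2,\quad an+bm<mn .$$
Every oscillator is unitarily equivalent to $\kappa H$ with $\kappa>0$ and $H$ normalized. Indeed, a dilation makes $c_1=c_2$. Conjugations by $e^{if(x)}$ and $e^{if(D)}$, with real polynomials $f$, remove the monomials $x^ap^{n-1}$ and $x^{m-1}p^b$ in decreasing order of weight. The Fourier transform interchanges $m$ and $n$.

Let $G_0$ be the group of the four maps $(x,p)\mapsto(\pm x,\pm p)$. We put $G=G_0$ if $m\neq n$; for $m=n$ we add the generator $(x,p)\mapsto(p,x)$. For $g\in G$ the operator $\Op(\sigma\circ g)$ is unitarily or antiunitarily equivalent to $\Op(\sigma)$.

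We will use the following standard facts \cite{BBR}. An oscillator is essentially self-adjoint on the Schwartz space, and its eigenfunctions belong to this space. The number of eigenvalues below $\lambda$ is asymptotic to $(2\pi)^{-1}\mathrm{area}\{\sigma\leq\lambda\}$, which is a multiple of $\lambda^\mu$ to leading order, with $\mu=1/m+1/n$ (Weyl's law).

Until Section 5 we assume that $m,n\geq4$ and that all symbols are normalized. We put
$$r=m+n,\qquad\omega=e^{2\pi i/m},\qquad\zeta=e^{2\pi i/n}.$$
Let us set $E=\e^{-mn}$ and replace $x$ by $\e^{-n}x$. Then $(H-E)/E$ becomes the operator $H_\e$ obtained by the quantization $p\to hD$, $h=\e^r$, from
$$p^n+x^m-1+\sum t_{ab}x^ap^b,\qquad t_{ab}=c_{ab}\e^{mn-an-bm}.$$
Let $\Sigma$ be the affine curve $p^n+x^m=1$, let $R$ be its coordinate ring, and let $\nu=i/h$. The equation $H_\e\psi=0$ has a formal solution
$$\hat\psi=p^{-(n-1)/2}\exp\Big(\nu\int y\,dx\Big),\qquad y=p+\sum_{k\geq1}\e^ky_k,\quad y_k\in R[p^{-1}].$$
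The coefficients are found one after another from the Riccati equation, which expresses $np^{n-1}y_k$ through the preceding ones. For a loop $\beta$ in $\Sigma\setminus\{p=0\}$ we define
$$Z(\beta)=\oint_\beta p\,dx,\qquad Q_\beta=\nu\oint_\beta y\,dx,\qquad X_\beta=e^{Q_\beta}.$$
We regard $X_\beta$ as an element of the integral domain $\bigoplus_qe^q\,\mathbb C((\e))$, where the \emph{polar part} $q$ runs over $\e^{-1}\mathbb C[\e^{-1}]$.

The homology of $\Sigma$ is well known \cite{P}. The curve retracts onto the graph with edges
$$e_{jk}=\{(\omega^ju^{1/m},\zeta^k(1-u)^{1/n}):0\leq u\leq1\},\qquad j\in\mathbb Z/m,\quad k\in\mathbb Z/n.$$
The group $H_1(\Sigma,\mathbb Z)$ is generated by
$$s_{jk}=e_{jk}-e_{j+1,k}+e_{j+1,k+1}-e_{j,k+1}.$$
We call the cycles $\pm s_{jk}$ \emph{short}, and we write $Q_{jk},X_{jk}$ for $Q_{s_{jk}},X_{s_{jk}}$. If $\rho=\int_0^1(1-x^m)^{1/n}dx$, then
$$Z(s_{jk})=\rho\,\omega^j\zeta^k(1-\omega)(1-\zeta).$$
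The common modulus of these numbers is $L=4\rho\sin(\pi/m)\sin(\pi/n)$. Pushed off the graph, $s_{jk}$ crosses only $e_{jk}$ and $e_{j+1,k+1}$, in opposite senses. Hence
\begin{equation}\label{int}
s_{jk}\cdot\sum b_{j'k'}e_{j'k'}=b_{jk}-b_{j+1,k+1}.
\end{equation}
The real oval of $\Sigma$ is $\gamma=e_{00}-e_{0,n/2}+e_{m/2,n/2}-e_{m/2,0}$, and $Z(\gamma)=4\rho$.

\begin{thm}\label{formal}
The formal periods have the following properties.

(a) $Q_\beta$ depends only on the class of $\beta$ in $H_1(\Sigma,\mathbb Z)$.

(b) $Q_\beta(\sigma\circ g)=\det g\cdot Q_{g\beta}(\sigma)$ for $g\in G$.

(c) For real $\e$ we have $\overline{Q_\beta}=-Q_{\bar\beta}$. Here $\bar\gamma=\gamma$ and $\bar s_{jk}=s_{-1-j,-1-k}$.

(d) The substitution $\e\mapsto e^{-2\pi i/mn}\e$ transforms $Q_{jk}$ into $Q_{j+1,k+1}$.

(e) If the part of $\sigma-\sigma'$ of least defect is $\sum\delta_{ab}x^ap^b$ and has defect $d$, then
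\begin{multline}\label{var}
Q_{jk}(\sigma)-Q_{jk}(\sigma')\\
=-i\e^{d-r}\sum\delta_{ab}B_{ab}(1-\omega^{a+1})(1-\zeta^{b+1})\,\omega^{j(a+1)}\zeta^{k(b+1)}+O(\e^{d-r+1}),
\end{multline}
where $B_{ab}=\frac1{mn}B\big(\frac{a+1}m,\frac{b+1}n\big)>0$.
\end{thm}

To prove (a) we regard $h$ and the $t_{ab}$ as independent small parameters. Where $x\neq0$, the Fourier transform of our equation has a formal solution $\varphi(p)$ of the same kind, with amplitude $x^{-(m-1)/2}$. Where $xp\neq0$, the formal stationary phase expansion of $\int e^{\nu xp}\varphi(p)\,dp$ solves the original equation. Up to a constant it is the product of $e^{\nu xp}\varphi(p)$, of $(dx/dp)^{-1/2}$ and of a single-valued series $1+O(h)$. Since $dx/dp$ is close to $-np^{n-1}/(mx^{m-1})$, the periods computed in the two representations coincide. A small loop around a point with $p=0$ is contractible in the domain of $\varphi$. This gives (a). It also gives (b) for the rotation by $\pi/2$; for $g=-1$ the statement is obvious.

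The operator $\Op(\sigma(x,-p))$ is both the transpose and the complex conjugate of $H$. Let $\hat\psi^t$ be its formal solution at the point $(x,-p)$. The Lagrange bilinear form of $\hat\psi^t$ and $\hat\psi$ is constant, and it is proportional to $\hat\psi^t\hat\psi\,(np^{n-1}+O(\e))$. Hence $(y^t+y)\,dx$ is exact. This proves the rest of (b), as well as (c).

The substitution in (d) does not change $E$ and amounts to replacing $(x,p)$ by $(\omega x,\zeta p)$. Finally,
$$y-y'=-\e^d\sum\delta_{ab}\frac{x^ap^b}{np^{n-1}}+O(\e^{d+1}),$$
and the integral of $x^ap^b\,dx/(np^{n-1})$ over $e_{00}$ is $B_{ab}$. This proves (e).

Different monomials give different characters of $(j,k)$ in (\ref{var}), so the sum cannot vanish for all $j,k$. Therefore, if $X_\beta(\sigma)=X_\beta(\sigma')$ for all $\beta$ and $\sigma\neq\sigma'$, then $d=r$ and all these sums belong to $2\pi\mathbb Z$.

\begin{thm}\label{bs}
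Suppose that $\kappa\Op(\sigma)$ and $\kappa'\Op(\sigma')$, of possibly different types, are asymptotically isospectral. Then $Q_\gamma(\sigma)-Q_\gamma(\sigma')$, regarded as a series in fractional powers of $\lambda=\kappa E=\kappa'E'$, is a constant.
\end{thm}

Let $\Phi(\lambda)$ be a smooth real function asymptotic to $-iQ_\gamma(\sigma)$, together with its derivatives. We construct quasimodes in the usual way \cite{MF}. On the upper and lower arcs of the real oval we use $\hat\psi$, and near $(\pm1,0)$ we use $\int e^{\nu xp}\varphi(p)\,dp$ with a cutoff in $p$. The two real stationary points of this integral give two branches of $\hat\psi$. By the preceding proof, they are continuations of each other along a half-circle in $p$, up to a fixed power of $i$ coming from $(dx/dp)^{-1/2}$. So there is a constant $c$ such that the pieces match modulo $O(h^\infty)$ when $\Phi\in c+2\pi\mathbb Z$. By self-adjointness, the solution $\Lambda_k$ of $\Phi(\Lambda_k)=c+2\pi k$ lies within $O(k^{-\infty})$ of an eigenvalue.

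By Weyl's law the eigenvalues obtained in this way have density one among all eigenvalues, and the same holds for $\sigma'$. Hence $\Psi=\Phi-\Phi'$ satisfies
$$\Psi(\Lambda_k)\in c-c'+2\pi\mathbb Z+O(k^{-\infty})$$
for a set of $k$ of density one. Weyl's law also shows that $\Psi=o(\lambda^\mu)$. If the expansion of $\Psi$ had a leading nonconstant term $\lambda^\theta$, then $|\Psi(\Lambda_{k+1})-\Psi(\Lambda_k)|$ would have exact order $k^{\theta/\mu-1}$. This tends to zero, but not faster than every power. Since our set contains infinitely many pairs $k,k+1$, we get a contradiction.

\section{Frames. Stokes phenomenon.}

Let us equip the $x$-plane with the flat metric $|p\,dx|$. We can describe it by the Schwarz--Christoffel integral $\int_0^x(1-x^m)^{1/n}dx$: cut a Euclidean plane along the rays $[\rho,\infty)\omega^j$ and insert a wedge of angle $2\pi/n$ in every cut. The \emph{turning points} $x=\omega^j$ have cone angle $2\pi+2\pi/n$. They are the vertices of a regular $m$-gon with side $\ell=\rho|1-\omega|$, and $L=\ell|1-\zeta|$. A short cycle is homologous to the union of the lifts of one side to two adjacent sheets.

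All functions of $\e$ below are holomorphic in a narrow sector around the direction under consideration, and $\e\to0$. A function is \emph{small} if it is $O(e^{-\eta|\nu|})$ for some $\eta>0$. It is \emph{negligible} if it is $O(e^{-(L+\eta)|\nu|})$ for some $\eta>0$. A direction is \emph{critical} if $\nu Z(s)<0$ for some short cycle $s$.

Let $C$ be a compact convex set in a flat chart without turning points. We choose a branch of $p$ on $C$ and put $\xi=\int p\,dx$. On the sheet $\zeta^kp$ we have the formal solution $\hat\psi_k=\exp(\nu\zeta^k\xi+o(\nu))$. A \emph{frame} on $C$ is a basis $\psi_0,\dots,\psi_{n-1}$ of true solutions that are asymptotic to the $\hat\psi_k$ uniformly on $C$, with their first $n-1$ derivatives. Notice that true solutions are entire in $x$.

Frames exist near every direction. We recall the standard argument \cite{W}. Write the equation as a first order system with the companion matrix. Its leading eigenvalues in the coordinate $\xi$ are the distinct numbers $\nu\zeta^k$. Formal diagonalization and the Borel--Ritt theorem make the system diagonal up to $O(\e^\infty)$. Enlarge $C$ slightly to a convex polygon on which each function $\re\nu(\zeta^j-\zeta^k)\xi$, $j\neq k$, has its maximum at a single vertex. In the integral equation for $\psi_k$, integrate the $j$-th component along segments from this vertex, and the $k$-th component from any fixed point. The exponential kernels are then bounded, and the equation is solved by contraction.

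For frames on $C$ and $C'$ we define the transition matrix $a=a(C',C)$ by $\psi_k=\sum_j\psi'_ja_{jk}$. Let us use the same formal solutions on both sets. Evaluating the fundamental matrices at a point $\xi$ of the overlap, we obtain
\begin{equation}\label{est}
a_{kk}=1+O(\e^\infty),\qquad|a_{jk}|\leq\exp\big(\re\nu(\zeta^k-\zeta^j)\xi+o(\nu)\big).
\end{equation}

Let a loop $\beta$ pass through a closed chain of convex sets with frames, whose consecutive overlaps have interior points. The \emph{holonomy} of the chain is the product, over all steps, of the diagonal transition coefficients for the sheet followed by $\beta$. It is asymptotic to the monodromy of $\hat\psi$, that is, to $\pm X_\beta$. We drop this sign. Numbering the sheet of $\beta$ by $0$, we define the \emph{width} of an overlap as
$$\min_{k\neq0}\ \operatorname{osc}\,\re\big(\nu(\zeta^k-1)\xi/|\nu|\big),$$
where osc is the oscillation on the overlap.

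Suppose that all widths exceed $M$. Then a change of frames multiplies the holonomy by $1+O(e^{-M|\nu|})$. Indeed, let us change one frame by a matrix $c$. We have
$$(ac)_{00}=a_{00}c_{00}+\sum_{k\neq0}a_{0k}c_{k0}.$$
Applying (\ref{est}) to the two factors at opposite extreme points of the overlap, we see that the sum is $O(e^{-M|\nu|})$. The same estimate applies to the preceding step of the chain and to $c_{00}(c^{-1})_{00}-1$. We can also enlarge the sets, because a frame on a larger set is a frame on a smaller one.

In particular, the holonomy of a given chain is well defined up to a factor $1+{}$small. A function that agrees with a holonomy along $\beta$ up to such a factor will be called a \emph{representative} of $X_\beta$.

\begin{thm}\label{stokes}
For every $\beta$ one can divide a punctured neighborhood of $\e=0$ by finitely many rays, and choose a representative of $X_\beta$ in a slight enlargement of each sector, with the following property. Near each dividing ray, the ratio of the representatives on the sides of larger and smaller $\arg\nu$ is
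$$1+\sum\pm Y+\text{negligible}.$$
Here each $Y$ is a representative of $X_s$ for a short cycle $s$ with $\nu Z(s)<0$ on the ray, and the signs belonging to $s$ add up to $s\cdot\beta$. On noncritical rays the sum is empty.
\end{thm}

We use the following open convex domains. Let $\Omega$ be the disc circumscribed about the polygon. Let $O_j$ be the flat half-plane bounded by the line of the $j$-th side and lying outside the polygon. It contains no turning points, since the polygon is convex and all cone angles exceed $2\pi$. Let $S_j$ be the strip of width $\ell$ perpendicular to this side; it is infinite on the side of $O_j$ and is cut off by the boundary of $\Omega$ on the other side.

Up to homotopy, every loop consists of \emph{crossings} $\Omega,S_j,O_j$, in either order, and of passages between $O_j$ and $O_{j+1}$ far from the polygon. We cover the passages by discs whose overlaps contain discs of diameter greater than $\ell$. In the open domains we take sufficiently large compact convex subsets.

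The set $\Omega\cap S_j$ contains the open rectangle spanned by the $j$-th side and the opposite one, whose height is at least $\ell$. Thus $\Omega\cap S_j$ and $O_j\cap S_j$ have extent greater than $\ell$ in every direction except that of the side, where the extent is $\ell$. Moreover, $|\zeta^k-1|>|\zeta-1|$ for $k\neq0,\pm1$. Therefore all widths can be made greater than $L$, with one exception. It occurs when $\nu Z(s)$ is real for a short cycle $s$ that runs along the crossed side on the sheet of $\beta$ and on an adjacent sheet. At most one of the two adjacent sheets can have this property.

Near a noncritical direction we take the holonomy of this chain as the representative. It is well defined up to a factor $1+{}$negligible. It remains to treat an exceptional crossing near a critical direction. We denote by $\alpha$ the deviation of $\arg\nu$ from its critical value.

Let us number the two sheets $0,1$. We choose a Euclidean coordinate $w$ in which the side is $[-\ell/2,\ell/2]$ and
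$$\hat\psi_k=\exp(|\nu|\tau_kw+o(\nu)),\qquad\tau_k=\exp i\Big(\alpha-\frac\pi2+\frac{(2k-1)\pi}n\Big).$$
For $\alpha=0$ we have $\tau_1-\tau_0>0$, and $\im\tau_l>\im\tau_0=\im\tau_1$ for $2\leq l\leq n-1$. One of the domains $\Omega,O_j$ lies mainly above the side; we call it $U_+$, and we call the other $U_-$. We fix frames on large compact subsets of $U_\pm$, valid for all small $\alpha$, and identify the formal solutions through the strip $S$. Let $A=(A_{jk})_{j,k\in\{0,1\}}$ be the corresponding $2\times2$ block of $a(U_+,U_-)$, and put
$$Y=\frac{A_{01}A_{10}}{A_{00}A_{11}}.$$

Near any given small $\alpha$ we can insert a frame on a compact subset of $S$ and write $a(U_+,U_-)=ab$, where $a=a(U_+,S)$ and $b=a(S,U_-)$. Let $j,k\in\{0,1\}$ and $l\geq2$. We apply (\ref{est}) to $a_{jl}$ at a point of the positive imaginary axis and to $b_{lk}$ at a point of the negative imaginary axis. Both factors decay. One of the points can be taken far away in $O_j$, so we can achieve $a_{jl}b_{lk}=O(e^{-3L|\nu|})$. Thus, up to an error of this size, $A$ is the product of the $2\times2$ blocks of $a$ and $b$. The off-diagonal entries of these blocks are small. In particular, $A_{kk}=a_{kk}b_{kk}(1+\text{small})$ for $k=0,1$.

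Now let $\alpha\neq0$ be small and fixed. We can take the subset of $S$ so large that both overlaps have width greater than $L$. Then $a_{01}a_{10}$ and $b_{01}b_{10}$ are negligible. For $\alpha>0$ we estimate $a_{01}$ near $w=\ell(-1+i)/2$ and $b_{10}$ near $w=\ell(1-i)/2$. Their product decays at a rate arbitrarily close to $L(\cos\alpha+\sin\alpha)>L$, so it is negligible. For $\alpha<0$ the product $a_{10}b_{01}$ is negligible in the same way. Comparing diagonal entries and determinants, we obtain the following equalities up to negligible terms:
$$\begin{array}{lll}
\alpha>0:&a_{00}b_{00}=A_{00},&a_{11}b_{11}=A_{11}(1-Y),\\[2pt]
\alpha<0:&a_{00}b_{00}=A_{00}(1-Y),\quad&a_{11}b_{11}=A_{11}.
\end{array}$$

The left-hand sides are the factors contributed to the holonomy by an upward crossing on sheet $0$ or $1$. The right-hand sides are defined for all small $\alpha$, and we use them in place of these factors. For downward crossings we use their inverses. This gives two representatives near the critical ray, each of which matches the noncritical ones on its own side. An upward crossing contributes to their ratio the factor $(1-Y)^{-1}$ on sheet $0$ and the factor $1-Y$ on sheet $1$.

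Let $s$ be the short cycle that goes to the right on sheet $0$ and returns on sheet $1$. Then $\nu Z(s)=-L|\nu|$ for $\alpha=0$. The two upward crossings contribute $+1$ and $-1$ to $s\cdot\beta$, respectively. We have to check that $Y$ is a representative of $X_s$.

Let us move the origin to the right end of the side and rescale the solutions accordingly. We measure $\phi=\arg w$ counterclockwise, starting from $\phi=-\pi$ on the side. Near the origin, $U_-$ contains the directions $-\pi<\phi<-\chi_-$, and $U_+$ contains the directions $2\pi/n+\chi_+<\phi<2\pi/n+\pi$. Here $\chi_\pm$ equals $\pi/m$ for $\Omega$ and $0$ for $O_j$. Let $T$ be a half-disc
$$|w|<\ell/2,\qquad\phi_0<\phi<\phi_0+\pi,\qquad\phi_0=-\pi+2\pi/n+\chi_++\delta,$$
with a small $\delta>0$. It overlaps $U_-$ in the directions $\phi_0<\phi<-\chi_-$. It also overlaps $U_+$, and this overlap has points arbitrarily close to the origin. We number the sheets on $T$ by continuation from $U_-$. Then sheet $0$ of $T$ is sheet $1$ of $U_+$.

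For $\alpha=0$ and $1\leq l\leq n-1$, the function $\re(\tau_l-\tau_0)w$ grows fastest in the direction $-\pi(l-1)/n$. This direction is at distance at most $\pi/m+\delta<\pi/2$ from the interval $(\phi_0,-\chi_-)$. By (\ref{est}), $a_{l0}(T,U_-)=O(e^{-c|\nu|})$ for a fixed $c>0$. We choose the compact subsets so that the overlap with $U_+$ contains a point with $|w|<c/5$. Then all entries of $a(U_+,T)$ are $O(e^{c|\nu|/2})$, while $a_{10}(U_+,T)=e^{o(\nu)}$. Multiplying the matrices, we get
$$A_{10}=a_{10}(U_+,T)\,a_{00}(T,U_-)\,(1+\text{small}).$$
Both factors refer to a single sheet continued around the right end of the side.

The reflection in the perpendicular bisector of the side, combined with the renumbering $k\mapsto1-k$, gives the analogous formula for $A_{01}$ at the left end. Therefore $Y$ is, up to a factor $1+{}$small, the holonomy along a figure eight around the two ends. This loop is homologous to $s$, and the amplitude $p^{-(n-1)/2}$ is single-valued on it. So $Y$ represents $X_s$. Products of two functions $Y$ are negligible near the critical ray. Covering the remaining directions by finitely many sectors, we obtain the theorem.

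The first half of the next lemma is the usual Cauchy--Heine estimate \cite{Si}.

\begin{lem}\label{cauchy}
Let $f$ be sectionally holomorphic as in Theorem \ref{stokes}, with $f=O(\e^\infty)$, and let $M>0$. Suppose that its jumps on the dividing rays are bounded by $e^{-(M-o(1))|\nu|}$. Then $|f|\leq e^{-(M-o(1))|\nu|}$ on every other ray. Suppose also that near one dividing ray the jump $F$ satisfies $|F|\leq e^{-(M\cos\alpha-o(1))|\nu|}$, where $\alpha$ is the deviation of $\arg\nu$ from this ray. Then $F=O(e^{-(M+\eta)|\nu|})$ near the ray, for some $\eta>0$.
\end{lem}

Fix $0<M'<M$. Cauchy's formula for $\e^{-k}f$ in a disc of radius $\e_0$ gives, on a ray that is not dividing,
$$|f(\e)|\leq C|\e|^{k-1}\Big(\e_0^{-k}+\sup_{u>0}u^{-k}e^{-M'u^{-r}}\Big),$$
with $C$ independent of $k$. The choice $k=\lfloor rM'|\nu|\rfloor$ proves the first statement.

Let $f_\pm$ be the two branches near the given ray, and fix a small $\alpha_0>0$. The function $f_+$ decays at rate at least $M$ for $\alpha=\alpha_0$. Since $f_+=f_-+F$, it decays at rate at least $M\cos\alpha_0$ for $\alpha=-\alpha_0$. By the Phragm\'en--Lindel\"of theorem its rate for $\alpha=0$ is at least
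$$M\,\frac{1+\cos\alpha_0}{2\cos\alpha_0}>M,$$
and the rate exceeds $M$ in a neighborhood of this direction. The same holds for $f_-$, and hence for $F$.

\section{Relations between periods}

For a complex number $z$ with $|z|=L$ we define
$$\Delta_zQ_\beta=\sum_{s\text{ short},\ Z(s)=z}(s\cdot\beta)X_s,\qquad\Delta_zX_\beta=X_\beta\,\Delta_zQ_\beta .$$
These operations play the role of \'Ecalle's alien derivatives \cite{E}.

\begin{thm}\label{der}
Let $\sigma_i$ be symbols of the same type and let $c_i\in\mathbb C$. If $\sum c_iX_{\beta_i}(\sigma_i)=0$, then $\sum c_i\Delta_zX_{\beta_i}(\sigma_i)=0$ for every $z$.
\end{thm}

We may assume that all terms have the same polar part $q$. We replace them by the representatives of Theorem \ref{stokes}, with common dividing rays, and divide by $e^q$. The resulting function satisfies Lemma \ref{cauchy} with $M=L$. So its jump $F$ near a ray $\nu z<0$ is negligible.

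Up to negligible terms, $F$ is a linear combination of products of representatives, with formal expansion $e^{-q}\sum c_i\Delta_zX_{\beta_i}(\sigma_i)$. Let us group the terms by their polar parts; all of these have the form $\nu z+o(\nu)$. The holonomies of a fixed chain, taken in all directions, have small relative jumps. Hence, by the first half of Lemma \ref{cauchy}, a group with zero expansion is negligible on generic rays close to the critical one. If some groups had nonzero expansions, one of them would dominate the others on such a ray. We would get $|F|\geq e^{-(L+o(1))|\nu|}$, which is impossible. This proves the theorem.

By (\ref{int}), the cycle $s_{jk}$ meets exactly six of the cycles $s_{j'k'}$, with intersection numbers $\pm1$. They are listed below, together with the ratios $Z(s_{j'k'})/Z(s_{jk})$:
\begin{equation}\label{nb}
s_{j\pm1,k}:\ \omega^{\pm1},\qquad s_{j,k\pm1}:\ \zeta^{\pm1},\qquad s_{j\pm1,k\pm1}:\ (\omega\zeta)^{\pm1}.
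\end{equation}
In the last pair the two signs agree; we call these two neighbors \emph{diagonal}. The intersection numbers of $s_{j+1,k}$ and $s_{j,k+1}$ with $s_{jk}$ are equal.

Let $(m,n)\neq(4,4)$, so that $\omega\zeta\neq\pm1$. Then short cycles with the same $Z$ do not intersect. Formula (\ref{int}) and Theorem \ref{formal}(b) give, for $z_0=Z(s_{00})$,
\begin{equation}\label{four}
\Delta_{\pm z_0}Q_\gamma(\sigma)=\pm\sum_{g\in G_0}X_{00}(\sigma\circ g)^{\pm1}.
\end{equation}
Indeed, the short cycles with $Z=z_0$ that meet $\gamma$ are the four cycles $\det g\cdot gs_{00}$, and each has intersection number $1$ with $\gamma$.

Below we write $X'$ for $X(\sigma')$, where $\sigma'$ has the same type as $\sigma$.

\begin{lem}\label{prop}
If $m>n\geq4$ and $X_{jk}=X'_{jk}$ for one pair $(j,k)$, then $X_\beta=X'_\beta$ for all $\beta$. If $m=n\geq6$ and $X_{00}=X'_{00}$, the same conclusion holds after a possible replacement of $\sigma'(x,p)$ by $\sigma'(p,x)$.
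\end{lem}

By Theorem \ref{formal}(d), equality at $(j,k)$ implies equality at all $(j+l,k+l)$. So the diagonal neighbors cancel when we apply Theorem \ref{der} to $X_{jk}-X'_{jk}=0$.

Let $m>n$. Then $\omega$ differs from $\pm\omega^{-1}$ and from $\pm\zeta^{\pm1}$. Taking $z=Z(s_{j+1,k})$, we get $X_{j+1,k}=X'_{j+1,k}$. Repeating this, we reach all short cycles.

Let $m=n\geq6$. The same operation, with $z$ and $-z$, shows that $X_{10}+X_{01}$ and $X_{10}^{-1}+X_{01}^{-1}$ are the same for $\sigma$ and $\sigma'$. By Theorem \ref{formal}(c,d), the constant term of $Q_{10}-Q_{01}$ is real. Hence $X_{10}+X_{01}\neq0$, and the unordered pairs $\{X_{10},X_{01}\}$ coincide. The interchange of $x$ and $p$ transforms $X_{jk}$ into $X_{kj}$, so we may assume $X_{10}=X'_{10}$. Suppose now that equality holds for $j-k=l-1$ and for $j-k=l$. Applying Theorem \ref{der} at $(l,0)$, we find that $X_{l+1,0}+X_{l,1}$ is the same for both symbols. This gives equality for $j-k=l+1$ and proves the lemma.

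We call a type \emph{regular} if $m\geq n\geq4$ and $\{m,n\}$ is not in the list (\ref{exc}).

\begin{thm}\label{torelli}
For a regular type, $\Delta_{z_0}Q_\gamma(\sigma)\neq0$. If $Q_\gamma(\sigma)-Q_\gamma(\sigma')$ is constant, then there is $g\in G$ such that $X_\beta(\sigma)=X_\beta(\sigma'\circ g)$ for all $\beta$.
\end{thm}

Let us first show that
\begin{equation}\label{rigid}
\Delta_zQ_{00}(\sigma_1)=\Delta_zQ_{00}(\sigma_2)\ \text{ for all }z\quad\Longrightarrow\quad X_{00}(\sigma_1)=X_{00}(\sigma_2).
\end{equation}
The ratio $\omega\zeta$ in (\ref{nb}) can agree up to sign with another of the six ratios only if one of
$$\frac2m+\frac1n,\qquad\frac1m+\frac2n,\qquad\frac2m+\frac2n$$
equals $1/2$ or $1$. For even $m\geq n\geq4$ this happens exactly for the types (\ref{exc}) and for $(12,6)$. In all other cases the choice $z=Z(s_{11})$ gives $X_{11}(\sigma_1)=X_{11}(\sigma_2)$, and we apply Theorem \ref{formal}(d). For $(12,6)$ the ratio $\omega$ differs up to sign from the other five. We then get $X_{10}(\sigma_1)=X_{10}(\sigma_2)$ and apply Lemma \ref{prop}. This proves (\ref{rigid}).

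Now consider any relation $\sum c_iX_{00}(\sigma_i)=0$. Fix $z$ and put $v_i=\Delta_zQ_{00}(\sigma_i)$. Since short cycles with the same $Z$ do not intersect, repeated application of Theorem \ref{der} gives
$$\sum c_iX_{00}(\sigma_i)\,v_i^k=0,\qquad k=0,1,2,\dots$$
By the Vandermonde determinant, the terms with a given value of $v_i$ satisfy the relation separately. We repeat this splitting for all $z$. By (\ref{rigid}), within each of the resulting groups all $X_{00}(\sigma_i)$ are equal. So the coefficients $c_i$ of each group add up to zero.

It follows that the sum (\ref{four}), whose coefficients all have the same sign, is not zero. If $Q_\gamma(\sigma)-Q_\gamma(\sigma')$ is constant, then $X_\gamma$ is a constant multiple of $X'_\gamma$. Theorem \ref{der} and (\ref{four}) give
$$\sum_{g\in G_0}X_{00}(\sigma\circ g)-\sum_{g\in G_0}X_{00}(\sigma'\circ g)=0 .$$
The group containing $X_{00}(\sigma)$ must contain a term of the second sum. Thus $X_{00}(\sigma)=X_{00}(\sigma'\circ g)$ for some $g\in G_0$, and Lemma \ref{prop} completes the proof.

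\section{Darboux transformations. Isospectrality.}

Let us now pass from periods to operators.

\begin{thm}\label{darboux}
Let $H,H'$ be normalized oscillators of the same type, with $m,n\geq4$. If $X_\beta=X'_\beta$ for all $\beta$, then $KH=H'K$ for some nonzero differential operator $K$ with polynomial coefficients.
\end{thm}

By the remark after Theorem \ref{formal}, all terms of $\sigma-\sigma'$ have defect at least $r$. Hence
$$\nu(y'-y)\,dx=\sum_{k\geq0}\e^k\vartheta_k .$$
The form $\vartheta_0$ is a polynomial multiple of $dx/p^{n-1}$, so it is regular on $\Sigma$.

We measure growth at infinity by weight. The Riccati equation can also be solved in descending powers of $x^{1/n}$, with coefficients polynomial in $\e$. By uniqueness, this gives the expansions of the $y_k$ at infinity. We see that every $y_k$ has weight at most $m$, and that $y_k-y'_k$ has weight at most $m-r=-n$. Thus all $\vartheta_k$ have at most simple poles at infinity.

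The periods of $\vartheta_0$ lie in $2\pi i\mathbb Z$, so $f_0=\exp\int\vartheta_0$ is a unit of $R$. For $k\geq1$ all periods of $\vartheta_k$ vanish, including the residues. So $\vartheta_k=df_k$, where $f_k\in R[p^{-1}]$ is bounded at infinity. We obtain
$$\hat\psi'=F\hat\psi,\qquad F=f_0\exp\sum_{k\geq1}\e^kf_k .$$
All coefficients of $F$ have weight at most $N$, where $N$ is the weight of $f_0$.

We will construct polynomials $K_k(x,p)$, of weight at most $N$ and of degree less than $n$ in $p$, such that $\hat\psi'=\sum\e^kK_k(x,hD)\hat\psi$. Suppose that
$$\hat\psi'-\sum_{j<k}\e^jK_j(x,hD)\hat\psi=\e^k(u+O(\e))\hat\psi,$$
where all coefficients on the right lie in $R[p^{-1}]$ and have weight at most $N$. We apply $H'_\e$. On the right we write $\hat\psi=\hat\psi'/F$ and get
$$\e^{k+r}\Big(-inp^{n-1}f_0\frac d{dx}\frac u{f_0}+O(\e)\Big)\hat\psi .$$
On the left we get a polynomial operator applied to $\hat\psi$. After division by $H_\e$ we may assume that its order is less than $n$. The first nonzero coefficient of the result is then the symbol of the first nonzero term of this operator, so it belongs to $R$.

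Hence $d(u/f_0)$ is a regular multiple of the regular form $dx/p^{n-1}$. This means that $u$ has no poles on $\Sigma$. We take for $K_k$ the polynomial of degree less than $n$ in $p$ that represents $u$. Its weight is at most $N$, because its top part cannot vanish on all branches of $p^n+x^m=0$. This completes the induction.

Let us return to the original variable $x$. Let $\mathcal K$ be the finite-dimensional space spanned by the $x^aD^b$ with $b<n$ and $an+bm\leq N$. We have found a nonzero element $K(\e)\in\mathcal K\otimes\mathbb C((\e))$ such that $(H'-E)K(\e)$ is divisible on the right by $H-E$. This condition is a system of linear equations with coefficients in $\mathbb C[E]$. So it has a nonzero polynomial solution $\sum K^{(j)}E^j$, with $K^{(j)}\in\mathcal K$.

We put $K=\sum K^{(j)}H^j$. For every $E$ this operator maps solutions of $H\psi=E\psi$ to solutions of $H'\psi=E\psi$. For generic $E$ it does not annihilate all of them, since $\sum K^{(j)}E^j$ has order less than $n$. Hence $K\neq0$. The operator $H'K-KH$ has infinite-dimensional kernel, so it is zero.

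\begin{thm}\label{main}
Let $\Op(\sigma)$ and $\Op(\sigma')$ be normalized oscillators of types $(m,n)$ and $(m',n')$, where $m\geq n$ and $m'\geq n'$. Suppose that $\kappa\Op(\sigma)$ and $\kappa'\Op(\sigma')$ are asymptotically isospectral. Then $(m,n,\kappa)=(m',n',\kappa')$. If the type is regular, there exist $g\in G$ and a nonzero differential operator $K$ with polynomial coefficients such that
$$K\Op(\sigma)=\Op(\sigma'\circ g)K.$$
Conversely, this relation implies that the spectra of $\Op(\sigma)$ and $\Op(\sigma')$ coincide apart from finitely many eigenvalues.
\end{thm}

Weyl's law gives $\mu=\mu'$. For $\mu\geq1/2$ this determines the type. Let $\mu<1/2$, so that all degrees are at least $4$, and suppose that $m>m'$. Then $m>m'\geq n'>n$. The type $(m,n)$ is regular, because $(8,4)$ is the only type with $\mu=3/8$. From the identity
$$2\sin\frac\pi m\sin\frac\pi n=\cos\Big(\frac\pi n-\frac\pi m\Big)-\cos\pi\mu$$
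we see that $L/Z(\gamma)$ is strictly smaller for $(m,n)$ than for $(m',n')$.

By Theorem \ref{bs}, $X_\gamma(\sigma)$ is a constant multiple of $X_\gamma(\sigma')$. We repeat the proof of Theorem \ref{der}, using a common root of $\lambda$ as the variable. The leading terms $\nu Z(\gamma)$ agree, so all relative jumps for $\sigma'$ are negligible on the scale of $\sigma$. We get $\Delta_{z_0}Q_\gamma(\sigma)=0$, contrary to Theorem \ref{torelli}. Thus the types coincide, and Weyl's law gives $\kappa=\kappa'$.

For a regular type the existence of $g$ and $K$ follows from Theorems \ref{bs}, \ref{torelli} and \ref{darboux}. For the converse, notice that $K$ and $K^*$ preserve the Schwartz space and have finite-dimensional kernels. They therefore map all but finitely many eigenspaces of each operator injectively into the eigenspaces of the other.

The operator $K$ cannot be omitted. Let $m/2$ and $n/2$ be odd and let $P=D^{n/2}+ix^{m/2}$. The normalized oscillators $P^*P$ and $PP^*$ have the same nonzero eigenvalues. They are not equivalent under $G$, because $P$ has index $\pm1$. Such examples disappear when the variables are separated.

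\begin{thm}\label{sep}
Let $V,W,\tilde V,\tilde W$ be real polynomials of positive even degrees with positive leading coefficients. Suppose that $\deg V$ and $\deg W$ are at least $4$ and do not form one of the pairs (\ref{exc}). If $W(D)+V(x)$ and $\tilde W(D)+\tilde V(x)$ are asymptotically isospectral, then, after a possible interchange of $V$ and $W$,
$$\tilde V(x)=V(cx+a)+e,\qquad\tilde W(p)=W(\pm p/c+b)-e$$
for some real $a,b,e$ and $c\neq0$.
\end{thm}

These operators are normalized by dilations, translations and the Fourier transform, which preserve the separated form. By Theorems \ref{main}, \ref{bs} and \ref{torelli}, we may assume that the type is regular and that $X_\beta=X'_\beta$ for all $\beta$. If $\sigma\neq\sigma'$, the top part of the difference has defect $r$, and the sums in (\ref{var}) lie in $2\pi\mathbb Z$.

For $m>n$ no power of $p$ has defect $r$, so the top part is a multiple of a power of $x$. The sums for $(j,k)$ and $(j,k+1)$ then differ by the nonreal factor $\zeta$. They cannot both be real and nonzero.

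For $m=n$ the top part is $vx^{n-2}+v'p^{n-2}$. The sums equal $C(v\zeta^{k-j}+v'\zeta^{j-k})$ with $C>0$. They are real only if $v=v'$. The cases $k-j=0,1$ then show that $\cos(2\pi/n)$ is rational, which is false for $n\geq10$. Hence $\sigma=\sigma'$.

\begin{thm}\label{poly}
Let $n\geq4$ be even, and let $V,\tilde V$ be real polynomials of positive even degrees with positive leading coefficients. If $D^n+V(x)$ and $D^n+\tilde V(x)$ have the same eigenvalues, counted with multiplicities, then $\tilde V(x)=V(\pm x+a)$ for some real $a$.
\end{thm}

By Weyl's law the degrees and the leading coefficients of $V$ and $\tilde V$ agree. So we may assume that $V=x^m+\sum_{a\leq m-2}v_ax^a$, and similarly for $\tilde V$. For $m\geq6$ the proof of Theorem \ref{sep} settles all cases except $(m,n)=(6,6),(8,8),(8,4)$.

After rescaling, the heat trace has the semiclassical expansion \cite{R}
$$\operatorname{Tr}e^{-tH}\sim\frac1{2\pi t^\mu}\Big(\iint e^{-p^n-x^m-\sum v_at^{1-a/m}x^a}\,dx\,dp+t^{2\mu}I_1+t^{4\mu}I_2+\dots\Big).$$
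Here the $I_l$ are power series in the $v_at^{1-a/m}$, and they are invariant under $V(x)\mapsto V(-x)$. For $m=2$ the expansion gives $v_0$. For $m=4$, the coefficients of $t^{1/2}$, $t$ and $t^{3/2}$ in the bracket give successively $v_2$, $v_0$ and $v_1^2$. Each of these enters with a nonzero constant factor, and the other terms depend only on the quantities already found. This proves the theorem for $m\leq4$. For $m=n$ the expansion gives $v_{n-2}=\tilde v_{n-2}$.

In the three remaining cases let $\sigma,\sigma'$ be the two symbols, and let $\sigma^-(x,p)=\sigma(-x,p)$. We put $u=X_{00}(\sigma)$ and $u^-=X_{00}(\sigma^-)$. The symbols are even in $p$. Therefore Theorems \ref{bs} and \ref{der} and formula (\ref{four}) show that $u+u^-$ and $1/u+1/u^-$ are the same for $\sigma$ and $\sigma'$.

Suppose that $u+u^-\neq0$. Then, after a reflection, $X_{00}=X'_{00}$. For $m=n$, formula (\ref{var}) shows that the top term of $V-\tilde V$ could only be a multiple of $x^{n-2}$, and this has been excluded. For $(8,4)$ we apply Lemma \ref{prop} and the proof of Theorem \ref{sep}. In both cases $V=\tilde V$.

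It remains to exclude $u^-=-u$. By (\ref{var}), this would mean that $V$ is not even and that its highest odd term has defect $r$. For $m=n$ this is impossible, since $x^{n-2}$ is even. For $(8,4)$ it means that $v_5\neq0$. In this case we put
$$\xi_1=X_{-1,-1}(\sigma)^{-1},\qquad\xi_2=X_{10}(\sigma),\qquad\xi_3=X_{10}(\sigma^-).$$
Theorem \ref{formal}(d) gives $X_{-1,-1}(\sigma^-)^{-1}=-\xi_1$. We have $Z(s_{-1,-1})=-Z(s_{10})$. Applying Theorem \ref{der} to $u+u^-=0$ with $z=\pm Z(s_{10})$, we find
$$\xi_1-\xi_2=-\xi_1-\xi_3,\qquad\xi_1^{-1}-\xi_2^{-1}=-\xi_1^{-1}-\xi_3^{-1}.$$
Elimination of $\xi_3$ gives $(\xi_1-\xi_2)^2=0$. Hence $Q_{10}+Q_{-1,-1}\in2\pi i\mathbb Z$.

For this type the constant term of $Q_{jk}$ depends only on $v_5$, because $v_6$ has defect $8$, $v_5$ has defect $r=12$, and all other defects are larger. It vanishes for the symbol $p^4+x^8$, since $p^{-3/2}$ solves the first transport equation. By (\ref{var}) it therefore equals $-2iB_{50}v_5\,i^{\,k-j}$. So the constant term of $Q_{10}+Q_{-1,-1}$ has real part $-2B_{50}v_5\neq0$. This contradiction completes the proof.

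\end{document}
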